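# Computing the Context Distance Between Affine λ-Terms

Claude

*Autonomous unpublished manuscript*

## Abstract

Crubillé and Dal Lago proved that the context distance between two terms of the untyped, affine, probabilistic λ-calculus is a supremum over traces, that is, over arbitrary sequences of arguments. We show that this supremum is a maximum over the traces of at most doubly exponential size. The context distance is therefore computable, and context equivalence is decidable. We also show that it is NEXP-hard to tell terms at distance 1 from terms at negligible distance. For terms with a common simple type the bounds match: traces of exponential size are necessary and sufficient, and the threshold problem is NEXP-complete. In the untyped case a gap between NEXP and 2-NEXP remains.

## 1 Introduction

Two probabilistic programs may be inequivalent and still be very hard to tell apart. The *context distance* measures this. Writing $P(M)$ for the probability that $M$ converges, it is

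$$\delta(M,N)=\sup_{\mathcal C}\,\big|P(\mathcal C[M])-P(\mathcal C[N])\big|.$$

Crubillé and Dal Lago [7] introduced this distance for the untyped affine λ-calculus with fair choice, and asked how hard it is to evaluate. Their main theorem says that contexts can be replaced by *traces*, which pass a sequence of values to the program.

A trace has a simple shape, but its values are arbitrary terms. Enumerating traces gives lower bounds on the distance, with no indication of when to stop. Termination of the calculus does not help, because a small program can connect two of its arguments to each other and leave them to interact for as long as they like. We prove that long interactions of this kind are never needed.

### Contributions

Let $M$ and $N$ be programs of size at most $n$.

- **Finitely many traces suffice.** The distance $\delta(M,N)$ is attained by a choice-free trace of size $2^{2^{O(n)}}$, with no typing hypothesis (Theorem 2). It is thus computable, and deciding $\delta(M,N)\ge d$ is in nondeterministic doubly exponential time, 2-NEXP.
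- **The optimal size for typed programs.** If $M$ and $N$ have a common simple type, size $2^{O(n)}$ suffices (Theorem 3), and size $2^{\Omega(n)}$ can be necessary (Proposition 2). Contexts remain untyped.
- **Even rough approximation is hard.** It is NEXP-hard to distinguish distance 1 from negligible distance, already for programs with a common simple type (Theorem 4). For those programs the problem is therefore NEXP-complete.

We do not determine whether the second exponential is needed for untyped programs.

### Related Work

Trace characterisations of linear context equivalence go back to Deng and Zhang [11]. Besides the metric version in [7], they are known for polynomial-time languages [6], for distances in the presence of copying [8], and for equivalence with general algebraic effects [9]. All these characterisations quantify over infinitely many arguments. Other work compares observational distances with denotational or interactive ones [10, 13]. To our knowledge, none of these papers bounds the size of tests or gives an algorithm for the context distance.

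Koutavas, Lin and Tzevelekos [17] remove the quantification over arguments for call-by-value PCF and obtain a bounded checking procedure. Equivalence is undecidable there, as Loader's theorem on finitary PCF shows [18]. The closest positive result in spirit is Stirling's small model theorem for higher-order matching [21], which relies on simple types. At first order, the threshold problem for the total variation distance of labelled Markov chains is undecidable, while approximation is in PSPACE [16].

Our proofs use several known tools:

- non-idempotent types for call-by-value [1, 12];
- the fact that principal types of affine terms are balanced [15];
- wrappers in the style of higher-order contracts [14], with selectors as in Böhm's separation technique [5];
- defunctionalisation [20];
- Boolean circuits in the linear λ-calculus [19];
- probabilistically checkable proofs for NEXP [2, 3, 4].

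The new ingredient in the upper bound is the graded protocol of Sections 4.2 and 4.3.

## 2 The Anatomy of a Test

Consider the programs

$$t_1=\lambda x.\lambda y.\,x\,y,\qquad t_2=\lambda x.\lambda y.\,x\,(y\,I),$$

where $I=\lambda x.x$, and give them the arguments $V$ and $W$. After a few steps the program has disappeared. The value $V$ calls $W$, calls the result, and so on. Each argument passed along the way starts a further conversation of the same kind.

It is tempting to cut this short: after a fixed number of calls, $W$ hands its contents to $V$, which finishes the computation alone. But the $k$-th call made by $V$ is the $k$-th call received by $W$ under $t_1$, and the $(k+1)$-th under $t_2$. Neither value knows which program it faces, so they cannot agree on when to switch. A common simple type rules out such offsets, and $t_1$ and $t_2$ have none.

Our protocol gives the two sides separate thresholds. The callee works normally for $\ell$ calls and then only stores its arguments. The caller makes $c$ genuine calls and then starts a handshake, which recovers the callee and the stored arguments. Work is lost only if the caller stops strictly between the two thresholds.

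Close to the program, the gap between the thresholds must be wide enough to absorb an offset. The pigeonhole principle provides a range in which no caller stops.

Further away there are no offsets, since both sides count the calls to a freshly passed argument from zero. A gap of zero or one is then safe, because nobody can stop strictly inside it. This one unit of slack lets both thresholds decrease with depth until they vanish. Beyond that depth, values can be handed over immediately.

## 3 Preliminaries

### 3.1 The Calculus and Its Context Distance

Terms are given by

$$M::=x\mid\lambda x.M\mid MM\mid M\oplus M\mid\Omega .$$

They are *affine*: the two sides of an application share no free variable. A *program* is a closed term and a *value* is a closed abstraction. The size $|M|$ is the number of nodes of the syntax tree. We write $M;N$ for $(\lambda\_.N)M$.

Evaluation is call-by-value, with evaluation contexts $E::=[\cdot]\mid EM\mid VE$. The term $E[(\lambda x.M)V]$ steps to $E[M\{V/x\}]$. The term $E[M\oplus N]$ steps to $E[M]$ or $E[N]$, each with probability $1/2$. The term $E[\Omega]$ diverges. Every evaluation reaches a value or some $E[\Omega]$ in finitely many steps, and $P(M)$ is the probability of reaching a value.

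A *trace* is a sequence of values $\vec V=V_1\cdots V_k$, and its size is $\sum_i|V_i|$.

**Theorem 1 (Crubillé and Dal Lago [7]).** *For all programs $M$ and $N$,*

$$\delta(M,N)=\sup_{\vec V}\,\big|P(M\vec V)-P(N\vec V)\big|.$$

### 3.2 Resolutions and Tests

A term is *pure* if it contains no $\oplus$. For a pure program $t$, we write $t\Downarrow$ if $t$ converges. Evaluation extends to open pure terms by counting variables as values. It commutes with substitution of values, and it ends in a term $t{\downarrow}$, no larger than $t$, of one of the forms

$$v,\qquad E[\Omega],\qquad E[x\,v],$$

where $v$ is a variable or an abstraction.

A *resolution* of $M$ is a pure term obtained by choosing one branch of every $\oplus$. In a random resolution the choices are independent and fair. A *test* is a pure value $T$, used as the context $T[\cdot]$.

**Lemma 1.**

1. *$P(M)$ is the probability that a random resolution of $M$ converges.*
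2. *$\delta(M,N)$ is the supremum of $|P(TM)-P(TN)|$ over tests $T$.*
3. *For every test $T$, either $Tt$ diverges for all pure programs $t$, or there is a pure trace $\vec V$ of size at most $|T|$ such that $Tt\Downarrow\iff t\vec V\Downarrow$ for all pure programs $t$.*

**Proof.** (1) A free variable occurs at most once in any resolution. By induction on $M$, resolving $M\{V/x\}$ therefore has the same law as resolving $M$ and $V$ independently and then substituting. So a β-step is matched by a β-step of the random resolution, and a $\oplus$-step by conditioning on one choice. Conclude by induction on the longest evaluation.

(2) By (1), the difference $P(M\vec V)-P(N\vec V)$ is an average of the differences given by resolutions of $\vec V$. Hence pure traces suffice in Theorem 1. A pure trace acts as the test $\lambda x.x\vec V$, and every test is a context.

(3) Let $T=\lambda x.u$, and use induction on $|T|$. If $u{\downarrow}$ is a variable or an abstraction, take the empty trace. If it is $E[\Omega]$, the test always diverges. Otherwise $u{\downarrow}=E[x\,V]$ with $E$ and $V$ closed. Then $Tt\Downarrow$ if and only if $T_1(tV)\Downarrow$, where $T_1=\lambda z.E[z]$ and $|T_1|+|V|<|T|$. ∎

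### 3.3 Typing an Evaluation

We colour each abstraction and application of a pure term black or red. Black is the default. Red abstraction is written $\underline\lambda x.t$ and red application $t\bullet u$. Colours do not affect evaluation. A β-step is *monochromatic* if its abstraction and its application have the same colour.

Types record how a value is used:

$$\sigma,\tau::=\ast\mid\sigma\to\tau\mid\sigma\Rightarrow\tau .$$

The type $\ast$ means "never called". The arrow $\to$ is black and $\Rightarrow$ is red. The rules are

$$\frac{}{x:\sigma\vdash x:\sigma}\,(\mathrm{var})\qquad \frac{}{\vdash\lambda x.t:\ast}\,(\mathrm{idle})\qquad \frac{}{\vdash\Omega:\sigma}\,(\Omega)$$

$$\frac{\Gamma,x:\sigma\vdash t:\tau}{\Gamma\vdash\lambda x.t:\sigma\to\tau}\,(\mathrm{abs})\qquad \frac{\Gamma\vdash t:\sigma\to\tau\qquad\Delta\vdash u:\sigma}{\Gamma,\Delta\vdash tu:\tau}\,(\mathrm{app})$$

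together with the red versions of (idle), (abs) and (app), which use $\Rightarrow$. A variable absent from an environment has type $\ast$. We write $\underline t$ and $\underline\sigma$ for $t$ and $\sigma$ painted entirely red.

**Lemma 2.** *Let $t$ be a coloured pure program.*

1. *If $t$ is black, then $\vdash t:\ast$ has a derivation with only black arrows.*
2. *Given any derivation of $\vdash t:\ast$, all steps in the evaluation of $t$ are monochromatic, and $t\Downarrow$ if and only if the derivation does not use $(\Omega)$.*

**Proof.** (1) For this argument only, count $\Omega$ as a value and add the reduction $\Omega\,W\to\Omega$. Size decreases, so $t$ reduces to an abstraction or to $\Omega$, and both have type $\ast$.

Typings are preserved backwards along these reductions. For $\Omega\,W$, give $W$ the type $\ast$. For $(\lambda x.u)W$, consider the substituted occurrence of $W$ in $u\{W/x\}$. If it is typed, replace its derivation by (var) and use that derivation for the argument. Otherwise give the argument type $\ast$.

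(2) Every subterm in evaluation position is typed. A redex $(\lambda x.u)V$ is typed by (app) and (abs) with the same arrow, so it is monochromatic. If the derivation of $u$ contains (var) for $x$, replace that rule by the derivation of $V$. Otherwise $V$ has type $\ast$, so it is typed by (idle) and its derivation can be dropped.

In both cases the reduct is typed, with the same uses of $(\Omega)$. If evaluation ends in a value, the final derivation is (idle). If it ends in $E[\Omega]$, the final derivation uses $(\Omega)$. ∎

## 4 Finitely Many Traces

**Theorem 2.** *Let $M$ and $N$ be programs of size at most $n\ge2$, with $r$ resolutions in total. The supremum in Theorem 1 is attained by a pure trace of size $2^{O(r^2n^3\log n)}$. In particular, it is attained by a pure trace of size $2^{2^{O(n)}}$.*

The theorem follows from a statement about pure terms.

**Proposition 1.** *Let $\mathcal M$ be a set of $r$ pure programs of size at most $n\ge2$. For every test $T$ there is a test $T'$ of size $2^{O(r^2n^3\log n)}$ such that $T't\Downarrow\iff Tt\Downarrow$ for all $t\in\mathcal M$.*

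We paint $T$ red and surround it with a wrapper whose size is bounded independently of $T$. We then show that the wrapper preserves all outcomes, and finally that the red part can be replaced by a table.

### 4.1 Patterns

An *address* is a word over $\{0,1\}$, read as a path in a type: $0$ selects the argument of an arrow and $1$ its result. We write $\sigma|_\alpha$ for the subtree of $\sigma$ at $\alpha$. An address is *even* or *odd* according to its number of zeros. A *pattern* is a black type that may also contain type variables.

The next lemma adapts the balance property of principal affine types [15].

**Lemma 3.** *Let $t$ be a black pure program with $|t|\le n$, and fix a black derivation of $\vdash t:\sigma$. There is a pattern $\pi$ with the following properties.*

1. *It has at most $n$ arrows, and $\sigma$ is an instance of it.*
2. *Each variable occurs in it at most once at an even address and at most once at an odd address.*
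3. *Every instance of $\pi$, by types of any colours, is a type of $t$, with a derivation that uses $(\Omega)$ if and only if the given one does.*

**Proof.** Take an unknown $X_u$ for each subterm $u$ typed in the derivation, and an unknown $Y_x$ for each variable bound by (abs). Write down the following oriented equations:

- $Y_x\doteq X_u$ if $u=x$;
- $\ast\doteq X_u$ if $u$ is typed by (idle);
- $(Y_x\to X_{u'})\doteq X_u$ if $u=\lambda x.u'$ is typed by (abs), together with $Y_x\doteq\ast$ if there is no (var) for $x$;
- $X_{u_1}\doteq(X_{u_2}\to X_u)$ if $u=u_1u_2$.

Call $X_t$ the *goal*. Solutions of this system are exactly the derivations of the same shape as the given one. The system has at most $n$ arrows.

Call an occurrence *positive* if it is at an even address of the goal or of a left-hand side, or at an odd address of a right-hand side. Call it *negative* otherwise. Each unknown has at most one occurrence of each sign.

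Now solve the system by the following steps.

- Delete an equation $\ast\doteq\ast$ or $X\doteq X$.
- Replace $(\rho_1\to\rho_2)\doteq(\tau_1\to\tau_2)$ by $\tau_1\doteq\rho_1$ and $\rho_2\doteq\tau_2$.
- Delete an equation $X\doteq\tau$ or $\tau\doteq X$, where $X$ does not occur in $\tau$, and substitute $\tau$ for the other occurrence of $X$, if there is one.

Since the system has a solution, some step applies until no equation remains. Each step decreases the number of symbols and creates no arrow. It also preserves the signs of the surviving occurrences and the set of possible values of the goal. The final goal is the required pattern. ∎

### 4.2 The Wrappers

Fix $\mathcal M$ and $T$. For each $t\in\mathcal M$, Lemma 2 gives a black derivation of $\vdash Tt:\ast$. It consists of derivations of

$$\vdash T:\sigma_t\to\ast\qquad\text{and}\qquad\vdash t:\sigma_t .$$

Let $\pi_t$ be the pattern of the second one.

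A *stem* is an address that is empty or ends in $0$. Every address is uniquely of the form $s1^k$ with $s$ a stem. The *arity* of a type is the number $a$ of arrows on its rightmost branch.

Let $\mathcal S$ be the set of stems that are addresses of some $\pi_t$. It has at most $r(n+1)$ elements, each of length at most $n$. Choose an integer $b\ge n$ such that

$$\big|\operatorname{arity}(\sigma_t|_s)-b\big|\ge n\tag{1}$$

whenever $t\in\mathcal M$ and $s\in\mathcal S$ is an address of $\sigma_t$. Each pair $(t,s)$ excludes fewer than $2n$ values, so we can take $b\le n+2nr^2(n+1)$.

Define $\ell(h)=b$ for $h<0$, and

$$\ell(h)=\max\Big(0,\ b-\Big\lfloor\frac{h}{2n+1}\Big\rfloor\Big)\quad(h\ge0),\qquad c(s)=\begin{cases}b+n&\text{if }s\in\mathcal S,\\ \ell(|s|-n)&\text{otherwise.}\end{cases}$$

The function $\ell$ is non-increasing, equals $b$ for $h\le2n$, and satisfies $\ell(h)-\ell(h+2n)\le1$. For an address $\alpha=s1^k$, put

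$$p(\alpha)=\ell(|s|)-k,\qquad q(\alpha)=c(s)-k .$$

These are the numbers of ordinary calls left to the callee and to the caller.

We define closed values $\mathsf{Out}_\alpha$ for $p(\alpha)\ge0$ and $\mathsf{In}_\alpha$ for $q(\alpha)\ge0$. The first passes a value from the test to the program, and the second passes one the other way. While calls remain, they only forward:

$$\begin{aligned}\mathsf{Out}_\alpha&=\lambda y.\lambda x.\ \mathsf{Out}_{\alpha1}\big(y\bullet(\mathsf{In}_{\alpha0}\,x)\big)&&\text{if }p(\alpha)\ge1,\\ \mathsf{In}_\alpha&=\lambda x.\underline\lambda a.\ \mathsf{In}_{\alpha1}\big(x\,(\mathsf{Out}_{\alpha0}\,a)\big)&&\text{if }q(\alpha)\ge1.\end{aligned}$$

At the thresholds they perform the handshake. With $D=2n$, put

$$\begin{aligned}\mathsf{Out}_\alpha&=\lambda y\,x_1\ldots x_D\,z.\ z\,F_{\alpha,0}\cdots F_{\alpha,D}\;y\,x_1\cdots x_D&&\text{if }p(\alpha)=0,\\ \mathsf{In}_\alpha&=\lambda x.\ x\,S_D\,S_{D-1}\cdots S_0&&\text{if }q(\alpha)=0,\end{aligned}$$

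where, for $0\le m\le D$,

$$\begin{aligned}S_m&=\lambda f_0\ldots f_D.\,f_m,\\ F_{\alpha,m}&=\lambda y\,x_1\ldots x_D.\ (\lambda w\,z_1\ldots z_m.\,w)\,\big(y\bullet(\mathsf{In}_{\alpha0}\,x_1)\bullet\cdots\bullet(\mathsf{In}_{\alpha1^{m-1}0}\,x_m)\big).\end{aligned}$$

If the callee has stored $m$ genuine arguments when the handshake starts, then $z$ is bound to $S_m$. The term $F_{\alpha,m}$ performs the $m$ postponed calls and absorbs the $m$ remaining selectors.

**Lemma 4.** *These equations define finite affine terms, and $|\mathsf{In}_\varepsilon|=2^{O(r^2n^3\log n)}$, where $\varepsilon$ is the empty address.*

**Proof.** Put $H=(2n+1)b+n$. For stems with $|s|\ge H$ we have $\ell(|s|)=c(s)=0$. A wrapper at $\alpha=s1^k$ has $k\le b+n$, and refers only to wrappers at longer addresses.

If $|\alpha|\ge H+b+n$, then $|s|\ge H$. In that case $\mathsf{In}_\alpha$ refers to no wrapper, and $\mathsf{Out}_\alpha$ refers only to $\mathsf{In}$ wrappers. The nesting depth is therefore $O(nb)$.

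Each wrapper has $O(n^2)$ immediate subwrappers and $O(n^2)$ other nodes. The size is thus $n^{O(nb)}$, and $b=O(r^2n^2)$. Affinity is clear from the equations. ∎

### 4.3 Wrapping Preserves Outcomes

All typings of wrappers below are derived without $(\Omega)$. The following three rules are immediate from the definitions.

- **(W1)** $\mathsf{Out}_\alpha:\ast\to\ast$. If $q(\alpha)\ge1$, then also $\mathsf{In}_\alpha:\ast\to\ast$.
- **(W2)** If $p(\alpha)\ge1$, $\mathsf{In}_{\alpha0}:\tau'\to\tau$ and $\mathsf{Out}_{\alpha1}:\rho\to\rho'$, then $\mathsf{Out}_\alpha:(\tau\Rightarrow\rho)\to(\tau'\to\rho')$.
- **(W3)** If $q(\alpha)\ge1$, $\mathsf{Out}_{\alpha0}:\tau\to\tau'$ and $\mathsf{In}_{\alpha1}:\rho'\to\rho$, then $\mathsf{In}_\alpha:(\tau'\to\rho')\to(\tau\Rightarrow\rho)$.

Fix $t\in\mathcal M$ and let $\sigma=\underline{\sigma_t}$.

**Definition.** Let $\alpha=s1^k$ and $\beta=s'1^{k'}$ be addresses of $\sigma$. The pair $(\alpha,\beta)$ is *matched* if

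- $\sigma|_\alpha=\sigma|_\beta$, $\big||\alpha|-|\beta|\big|\le n$ and $p(\alpha)\ge0$; and
- either $k=k'$, or $s,s'\in\mathcal S$ and $|k-k'|\le n$.

**Lemma 5.** *If $(\alpha,\beta)$ is matched, then $0\le q(\beta)-p(\alpha)\le D$, and the arity of $\sigma|_\beta$ is not strictly between $p(\alpha)$ and $q(\beta)$.*

**Proof.** Suppose first that $s'\notin\mathcal S$. Then $k=k'$, so $|s'|-n\le|s|\le|s'|+n$. Hence

$$q(\beta)-p(\alpha)=\ell(|s'|-n)-\ell(|s|)\in\{0,1\},$$

and no integer lies strictly between $p(\alpha)$ and $q(\beta)$.

Now suppose that $s'\in\mathcal S$. Under either alternative of the definition we have $|s|\le2n$, so $\ell(|s|)=b$. Hence

$$q(\beta)-p(\alpha)=n+k-k'\in[0,2n].$$

Let $a$ be the arity of $\sigma|_\beta$, so that $\sigma|_{s'}$ has arity $k'+a$. If $p(\alpha)<a<q(\beta)$, then

$$b-n\le b-k+k'<k'+a<b+n,$$

which contradicts (1). ∎

**Lemma 6.** *Let $(\alpha,\beta)$ be matched, and let $\tau=\sigma|_\alpha$. There is a type $\tau'$ such that $\mathsf{Out}_\alpha:\tau\to\tau'$ and $\mathsf{In}_\beta:\tau'\to\tau$.*

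**Proof.** We use induction on $\tau$. By Lemma 5, $q(\beta)\ge p(\alpha)\ge0$.

*Case 1: $\tau=\ast$ and $q(\beta)\ge1$.* Take $\tau'=\ast$ and use (W1).

*Case 2: $\tau=\tau_1\Rightarrow\tau_2$ and $p(\alpha)\ge1$.* The pairs $(\beta0,\alpha0)$ and $(\alpha1,\beta1)$ are matched. Induction gives types $\tau_1'$ and $\tau_2'$ for them. Take $\tau'=\tau_1'\to\tau_2'$ and use (W2) and (W3).

*Case 3: neither of the above.* Then $p(\alpha)=0$. Put $m=q(\beta)$. By Lemma 5, $m\le D$ and the arity of $\tau$ is at least $m$. Write

$$\tau=\tau_1\Rightarrow\cdots\Rightarrow\tau_m\Rightarrow\rho .$$

For $1\le i\le m$, the pair $(\beta1^{i-1}0,\ \alpha1^{i-1}0)$ is matched. Induction gives types $\tau_i'$ with

$$\mathsf{Out}_{\beta1^{i-1}0}:\tau_i\to\tau_i',\qquad \mathsf{In}_{\alpha1^{i-1}0}:\tau_i'\to\tau_i .$$

Let $\ast^j\to{}$ abbreviate $j$ successive arguments of type $\ast$, and define

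$$\begin{aligned}\varphi&=\tau\to\tau_1'\to\cdots\to\tau_m'\to\ast^{D-m}\to\ast^m\to\rho,\\ \kappa&=\ast^m\to\varphi\to\ast^{D-m}\to\varphi,\\ \tau'&=\tau_1'\to\cdots\to\tau_m'\to\ast^{D-m}\to\kappa\to\ast^m\to\rho .\end{aligned}$$

Then $F_{\alpha,m}:\varphi$ and $S_m:\kappa$. Type every other $F_{\alpha,j}$ and $S_j$ by (idle). This gives $\mathsf{Out}_\alpha:\tau\to\tau'$ and

$$\mathsf{In}_{\beta1^m}:(\ast^{D-m}\to\kappa\to\ast^m\to\rho)\to\rho .$$

Applying (W3) $m$ times yields $\mathsf{In}_\beta:\tau'\to\tau$. ∎

**Lemma 7.** *Let $U=\lambda x.\ \underline T\bullet(\mathsf{In}_\varepsilon\,x)$. For every $t\in\mathcal M$, all steps in the evaluation of $Ut$ are monochromatic, and $Ut\Downarrow\iff Tt\Downarrow$.*

**Proof.** Let $X$ be a variable of $\pi_t$. If it occurs twice, let $\alpha$ be its odd address and $\beta$ its even address. If it occurs once, let $\alpha=\beta$ be its address. The pair $(\alpha,\beta)$ is matched, because both addresses have length at most $n\le b$ and their stems lie in $\mathcal S$.

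Instantiate each variable $X$ with the type given by Lemma 6 for its pair, and call the resulting instance $\sigma'$. We claim that, at every address $\alpha$ of $\pi_t$,

$$\mathsf{In}_\alpha:\sigma'|_\alpha\to\sigma|_\alpha\quad\text{if }\alpha\text{ is even},\qquad \mathsf{Out}_\alpha:\sigma|_\alpha\to\sigma'|_\alpha\quad\text{if }\alpha\text{ is odd}.$$

Proceed from the leaves of $\pi_t$ to its root. At a variable, the claim is Lemma 6. At a leaf $\ast$ it is (W1), since $q(\alpha)\ge b\ge1$. At an arrow we have $|\alpha|<n\le b$, so $p(\alpha),q(\alpha)\ge1$, and (W2) or (W3) applies.

In particular, $\mathsf{In}_\varepsilon:\sigma'\to\sigma$. Painting the derivation of $T$ red gives $\vdash\underline T:\sigma\Rightarrow\ast$, and Lemma 3 gives $\vdash t:\sigma'$. Together these form a derivation of $\vdash Ut:\ast$. It uses $(\Omega)$ if and only if the derivation of $\vdash Tt:\ast$ does. Lemma 2 completes the proof. ∎

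### 4.4 Compression

The test $U$ may be huge, but it has few black abstractions. This is enough to make it small.

**Lemma 8.** *Let $U=\lambda x.u$ be a coloured test with at most $B$ black abstractions. Suppose that, for every $t\in\mathcal M$, all steps in the evaluation of $Ut$ are monochromatic. Then there is a test $T'$ of size $O(r^2(B+n)^2)$ such that $T't\Downarrow\iff Ut\Downarrow$ for all $t\in\mathcal M$.*

**Proof.** We execute $U$ on a machine that takes few steps, and then tabulate the machine.

*The machine.* Extend black terms with *blocks* $\mathsf{run}(s,\gamma)$ and *packages* $\mathsf{pack}(w,\gamma)$. Here $s$ is a coloured term and $w$ is a red abstraction, both possibly open, and $\gamma$ assigns machine values to their free variables. Packages count as values.

Each $\gamma$ below is tacitly restricted to the variables that occur. A variable bound outside a block is mapped to itself, and substitution acts on the range of $\gamma$. Open coloured values are exported by

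$$\operatorname{ex}(x,\gamma)=\gamma(x),\qquad \operatorname{ex}(\lambda x.s,\gamma)=\lambda x.\,\mathsf{run}(s,\gamma),\qquad \operatorname{ex}(w,\gamma)=\mathsf{pack}(w,\gamma).$$

Besides taking β-steps, the machine can *fire* a block $\mathsf{run}(s,\gamma)$ in evaluation position. It replaces the block by:

1. $\operatorname{ex}(v,\gamma)$, if $s{\downarrow}=v$;
2. $\Omega$, if $s{\downarrow}=E[\Omega]$;
3. $\big(\lambda z.\,\mathsf{run}(E[z],\gamma)\big)\big(\gamma(x)\ \operatorname{ex}(v,\gamma)\big)$, if $s{\downarrow}=E[x\,v]$ with a black application;
4. $\mathsf{run}(E[w\bullet v],\gamma\cup\gamma')$, if $s{\downarrow}=E[x\bullet v]$ and $\gamma(x)=\mathsf{pack}(w,\gamma')$, with variables renamed apart.

We call the outer application in rule 3 a *return*. The initial state is $\operatorname{ex}(U,\emptyset)\,t$.

*Correctness.* Read a state back as a coloured term, recursively. A block becomes $s\gamma$, a package becomes $w\gamma$, and a return with argument $s'$ becomes $(E\gamma)[s']$. This preserves values and evaluation contexts.

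Rules 1, 3 and 4 read back to zero or more evaluation steps, and rule 2 to divergence. A β-step at a return changes nothing in the read-back. Every other β-step reads back to a black step.

The machine can get stuck only by applying a package, or by finding a non-package in rule 4. Either event would read back to a step that is not monochromatic. So the machine never gets stuck, and if it halts it has the same outcome as $Ut$.

*Counting.* Put $L=B+n$. Abstractions are never duplicated, so the evaluation of $Ut$ has at most $L$ black steps. The machine therefore takes at most $L$ β-steps other than returns. Each use of rule 3 is followed at once by such a step, so there are at most $L$ returns.

A block reaches evaluation position only through a β-step or through rule 4. Hence rules 1–3 are used at most $2L$ times in total, each time creating at most one package. Rule 4 consumes a package, so it too is used at most $2L$ times. The machine thus halts after firing at most $4L$ blocks. Each entry of an environment originates in a separate β-step, so a fired block has at most $2L$ free variables.

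*Tabulation.* Arrange blocks in a tree whose root is the body $u$ of $U$. Under rules 1–3, the children of a node are the blocks in its replacement. There are at most two, and their terms depend only on $s$. Under rule 4, a node has one child for each possible $w$, up to renaming of free variables.

Keep the nodes that fire for some $t\in\mathcal M$. There are at most $4rL$ of them. Let $w_1,\ldots,w_J$ be the red abstractions packaged in these runs, up to renaming, so that $J\le2rL$. Represent a package for $w_j$, with free variables $\vec y$, by

$$\lambda f_1\ldots f_J.\ f_j\,\vec y .$$

Assign a *code* to each kept node, starting from the leaves. Under rules 1–3, the code is the replacement with $\gamma$ the identity, with packages represented as above, and with children replaced by their codes. A child that was not kept is replaced by $\Omega$.

Under rule 4, let $\vec z$ be the free variables of $s{\downarrow}$ other than $x$. The code is

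$$x\,C_1\cdots C_J\ \vec z\ I,\qquad C_j=\lambda\vec y\,\vec z\,z'.\ (\text{code of the child for }w_j),$$

with $C_j=I$ if that child was not kept. The terms $C_j$ are closed, so the code is affine.

Let $T'$ be the abstraction over $x$ of the code of the root, or $\lambda x.\Omega$ if the root never fires. For $t\in\mathcal M$, the evaluation of $T't$ follows the machine, because every block that fires was kept. Each node contributes $O(J+L)$ symbols, so $|T'|=O(r^2L^2)$. ∎

### 4.5 Proof of Theorem 2

Apply Lemma 8 to the test $U$ of Lemma 7, with $B\le|\mathsf{In}_\varepsilon|+1$. Together with Lemma 4, this proves Proposition 1.

Now let $\mathcal M$ consist of the resolutions of $M$ and $N$, so that $r\le2^{n+1}$. By Lemma 1(1), the difference $P(TM)-P(TN)$ depends only on the set $\{t\in\mathcal M:Tt\Downarrow\}$. The supremum in Lemma 1(2) is therefore attained by some test.

Proposition 1 replaces this test by a small one, and Lemma 1(3) turns that into a pure trace of no greater size. If the test always diverges, the distance is zero and the empty trace attains it. ∎

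### 4.6 Simply Typed Programs

Simple types are $A::=o\mid A\to A$, with the usual rules. The term $\Omega$ has every type, and the two branches of a choice must have the same type. This is a separate system from that of Section 3.3.

**Theorem 3.** *If programs $M$ and $N$ of size at most $n$ have a common simple type, then $\delta(M,N)$ is attained by a pure trace of size $2^{O(n)}$.*

**Proof.** First-order unification represents the principal common type by a graph with $O(n)$ nodes. So $M$, $N$ and all their resolutions have a common type $A$ of size $2^{O(n)}$.

For a black type $\tau$ of Section 3.3 and a simple type $B$, define a recolouring $\tau^B$ by

$$\tau^o=\underline\tau,\qquad \ast^B=\ast,\qquad (\tau_1\to\tau_2)^{B_1\to B_2}=\tau_1^{B_1}\to\tau_2^{B_2}.$$

Fix a test $T$ and a resolution $t$, and take derivations of $\vdash T:\sigma\to\ast$ and $\vdash t:\sigma$ as before. In the second derivation, recolour the type of each subterm and variable along its simple type. Every rule remains valid, so we obtain $\vdash t:\sigma^A$ with the same uses of $(\Omega)$.

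Put $\mathsf{In}_o=\mathsf{Out}_o=I$, and

$$\mathsf{In}_{B\to C}=\lambda x.\underline\lambda a.\,\mathsf{In}_C\big(x\,(\mathsf{Out}_B\,a)\big),\qquad \mathsf{Out}_{B\to C}=\lambda y.\lambda x.\,\mathsf{Out}_C\big(y\bullet(\mathsf{In}_B\,x)\big).$$

By induction on $B$, we have $\mathsf{In}_B:\tau^B\to\underline\tau$ and $\mathsf{Out}_B:\underline\tau\to\tau^B$ for every $\tau$. Hence the conclusion of Lemma 7 holds for $U=\lambda x.\,\underline T\bullet(\mathsf{In}_A\,x)$. This test has $O(|A|)$ black abstractions. Apply Lemma 8 and conclude as in Section 4.5. ∎

**Corollary 1.** *The context distance is a computable dyadic rational, and context equivalence is decidable. Given $M$, $N$ and a rational $d$, deciding $\delta(M,N)\ge d$ is in 2-NEXP. It is in NEXP when $M$ and $N$ have a common simple type.*

**Proof.** Enumerate, or guess, a pure trace within the relevant size bound, and evaluate it on every resolution. Each evaluation takes time polynomial in the size of the term, and Lemma 1(1) gives the probabilities. ∎

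## 5 Lower Bounds

### 5.1 Large Traces Are Necessary

**Proposition 2.** *There are programs $M_k$ and $N_k$ of size $O(k+1)$, with a common simple type, such that $\delta(M_k,N_k)=1$ and every trace attaining this distance has size at least $2^k$.*

**Proof.** Define

$$Q_0[u]=\lambda x.u,\qquad Q_{k+1}[u]=\lambda x.\,\Big(\lambda e.\ \big(e\,(x\,(\lambda\_.I))\big)\oplus(x\,e;I)\Big)\,Q_k[u],$$

and let $M_k=Q_k[I]$ and $N_k=Q_k[\Omega]$. Both have type $A_k\to(o\to o)$, where $A_0=o$ and $A_{k+1}=(A_k\to(o\to o))\to A_k$.

Call a pure value $V$ *$k$-good* if, with probability 1, the term $M_kV$ converges and evaluates the distinguished occurrence of $I$. Whenever $M_kV$ converges, its result is $I$. So a pure trace attaining distance 1 must begin with a $k$-good value, and any $k$-good value attains distance 1. The values $V_0=I$ and $V_{k+1}=\lambda a.(a\,V_k;V_k)$ are good at their respective levels.

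Let $V=\lambda a.u$ be $(k+1)$-good. The right branch forces $u{\downarrow}=E[a\,V']$ with $V'$ a $k$-good value. In the left branch, $E[I]$ must then evaluate to a $k$-good value $V''$. Evaluation does not increase size, so $|V|>|V'|+|V''|$. By induction, a $k$-good value has size at least $2^k$.

Finally, if an arbitrary trace attains distance 1, so does each of its resolutions, and these are no larger. ∎

### 5.2 Approximation Is Hard

**Theorem 4.** *For every language $\mathcal L\in\mathrm{NEXP}$ there is a polynomial-time map from words $\xi$ to programs $M,N$ with a common simple type, such that*

$$\xi\in\mathcal L\implies\delta(M,N)=1,\qquad \xi\notin\mathcal L\implies\delta(M,N)\le2^{-|\xi|}.$$

*In particular, the threshold problem of Corollary 1 is NEXP-complete for programs with a common simple type.*

We use the PCP theorem for NEXP [3, 4], [2, Chapter 11], with the verifier's predicate written as a 3-CNF. It gives a constant $\eta>0$ and a polynomial-time map from $\xi$ to a circuit. The circuit sends each seed $\omega$ to a clause $C_\omega=l_1\vee l_2\vee l_3$ over exponentially many variables. If $\xi\in\mathcal L$, some assignment satisfies all these clauses. Otherwise every assignment violates $C_\omega$ for at least a fraction $\eta$ of the seeds.

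**Sampling from circuits.** Encode bits as $\mathbf{tt}=\lambda xy.x$ and $\mathbf{ff}=\lambda xy.y$. For a circuit $G$, we build a term $\mathsf{let}\ \vec b\sim G\ \mathsf{in}\ u$ that binds $\vec b$ to the output of $G$ on a uniform input.

Arrange that each gate has two inputs and two outputs, and that each wire is read at most once. Bind every input wire to $\mathbf{tt}\oplus\mathbf{ff}$. Translate a gate with inputs $x,y$ and outputs $z,z'$ as

$$x\ (\lambda y'.\,y'P_{11}P_{10})\ (\lambda y'.\,y'P_{01}P_{00})\ y\ (\lambda z\,z'.\,\mathit{rest}),$$

where $P_{ij}=\lambda k.\,k\,b_{ij}\,b'_{ij}$ holds the two output bits for the input $(i,j)$.

This term is affine and has polynomial size. It is simply typable: working backwards from the last gate, each wire receives a single type of the form $B\to B\to B$. Output wires can all be given the type $o\to o\to o$.

**The programs.** A *signal* is a value $\mathsf{sig}(u)=\lambda\_.(u;I)$. If a call to a signal returns, it returns $I$.

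For $j\in\{1,2,3\}$, let $G_j^+$ be a circuit that outputs a seed $\omega$ and the $j$-th literal of $C_\omega$. Let $G_j^-$ output the seed and the negation of that literal. Writing $\{j,j',j''\}=\{1,2,3\}$, define

$$\begin{aligned}R_j^+&=\mathsf{let}\ (\vec\omega,\vec l)\sim G_j^+\ \mathsf{in}\ \ f\,\vec\omega\ h\ \big(\lambda e_1e_2e_3.\ g\,\vec l\ \mathsf{sig}(e_jI);\ e_{j'}I;\ e_{j''}I;\ I\big);\ I,\\ R_j^-&=\mathsf{let}\ (\vec\omega,\vec l)\sim G_j^-\ \mathsf{in}\ \ hI;\ f\,\vec\omega\ \mathsf{sig}(\Omega)\ \big(\lambda e_1e_2e_3.\ g\,\vec l\ \mathsf{sig}(e_jI);\ I\big);\ I .\end{aligned}$$

We call $h$ the *goal*. The signal passed to $f$ is the *token*, and the last argument of $f$ is its *continuation*. The token is the goal in $R_j^+$ and is a divergent signal in $R_j^-$.

A *stage* $R[f,g,h]$ chooses among these six terms, each with probability at least $1/8$. With $K=\lceil8|\xi|/\eta\rceil$, put

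$$L_i=(\lambda h.\,R[f_i,g_i,h])\ \mathsf{sig}(L_{i+1})\qquad(1\le i\le K).$$

Both $M$ and $N$ are $\lambda f_1g_1\ldots f_Kg_K.\,L_1$, with $L_{K+1}=I$ in $M$ and $L_{K+1}=\Omega$ in $N$.

These programs are affine and have polynomial size. Give the stages the type $o\to o$, and give the signals and the $e_i$ the type $(o\to o)\to(o\to o)$. All six branches then use $f$ and $g$ at the same types, so $M$ and $N$ have a common simple type.

**Proof of Theorem 4.** Fix pure values $f$ and $g$. Say that a run of a stage with goal $\mathsf{sig}(I)$ is *won* if it converges and calls the goal.

For a pure trace $f_1g_1\cdots f_Kg_K$, convergence of $N$ implies convergence of $M$ under the same choices. The program $M$ converges while $N$ diverges exactly when every stage is won. Signals always return $I$ and the stages use independent choices, so the separation is the product of the $K$ winning probabilities. Shorter traces separate nothing, and further arguments cannot increase the separation.

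*Suppose that $\xi\in\mathcal L$*, and fix a satisfying assignment. Let $g$ read its literal, using a decision tree with closed subtrees, and call its signal exactly when the literal is true. Let $f$ read the seed and select a true literal $l_i$. It then calls its continuation with the token as $e_i$ and with $I$ in the other two positions.

Every $R_j^+$ calls the token, and no $R_j^-$ does. So every stage is won and $\delta(M,N)=1$.

*Suppose that $\xi\notin\mathcal L$*, and let $f$ and $g$ be arbitrary pure values. Whether $g\,\vec l\ \mathsf{sig}(u)$ calls its signal does not depend on $u$. Write $g(l)=1$ if it does, and $g(l)=0$ otherwise. Declare a variable $z$ true when $g(z)=1$. Any literal $l$ with $g(l)=1$ and $g(\neg l)=0$ is true under this assignment.

We claim that if all six branches are won for a seed $\omega$, then this assignment satisfies $C_\omega$. Winning requires the token to be called in each $R_j^+$ and in no $R_j^-$.

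The evaluation of the call to $f$ is the same in all six branches until the token is called or the body of the continuation is entered. The body must therefore be entered before the token is called. At that moment the token occurs at most once, either in the surrounding evaluation context or in one of $e_1,e_2,e_3$.

The body returns $I$ in every branch. If the token were in the surrounding context, or had been discarded, it would be called in all six branches or in none. So it lies in some $e_i$, and it can be called only during the evaluation of $e_iI$.

Winning $R_i^+$ shows that $g(l_i)=1$ and that $e_iI$ calls the token. Winning $R_i^-$ then forces $g(\neg l_i)=0$. Hence $l_i$ is true, which proves the claim.

For at least a fraction $\eta$ of the seeds, some branch is therefore lost. Each stage is won with probability at most $1-\eta/8$. Since pure traces suffice,

$$\delta(M,N)\le(1-\eta/8)^K\le2^{-|\xi|}.\qquad∎$$

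## 6 Conclusions

The quantification over arguments in the trace characterisation of the affine context distance can be made finite. The distance is thus computable for all untyped programs, although approximating it is NEXP-hard. For programs with a common simple type, we have determined the complexity of the threshold problem, and the size of optimal traces up to a constant in the exponent.

For untyped programs the bounds do not match. The second exponential in Theorem 2 has a specific source: the threshold $b$ may be exponential in $n$, and the protocol lowers it only one unit at a time. We do not know whether exponential traces always suffice. If they do, the threshold problem is NEXP-complete for the whole calculus.
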